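\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Topic}[Theorem]{}

\newcommand{\val}{\mathrm{val}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}

\begin{document}

\title[Desingularization by adjoining derivatives]{Desingularization of extensions of valuation rings by adjoining derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu proved that an immediate extension $V\subset V'$ of valuation rings containing $\bf Q$ is a filtered direct limit of smooth $V$-algebras, and that in dimension one an ind-smooth extension with trivial residue field extension cannot enlarge the value group. We give short elementary proofs of both statements. For a simple field extension the smooth algebras are written down explicitly: one adjoins finitely many polynomials and all their derivatives, each divided by a constant of the same value. This shows that $V'$ is even a filtered union of smooth $V$-subalgebras whenever the two value groups agree.
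\end{abstract}

\maketitle

\section{Uniformization over a valuation ring}

By Zariski's local uniformization \cite{Zar}, each finite subset of a valuation ring containing a field of characteristic zero lies in a subalgebra which is smooth over that field. Popescu \cite{P} studied the relative problem, where the base is itself a valuation ring.

A ring map $A\to A'$ is called \emph{ind-smooth} when $A'$ can be written as a filtered direct limit of smooth (in particular, finitely presented) $A$-algebras. An \emph{extension} of valuation rings is a local inclusion $V\subset V'$. We write $\mm\subset\mm'$ for its maximal ideals, $K\subset K'$ for its fraction fields, $\Gamma\subset\Gamma'$ for its value groups and $\val$ for the valuation. The extension is \emph{immediate} if $\Gamma=\Gamma'$ and $V/\mm=V'/\mm'$. The purpose of this paper is to give a simple proof of the following theorem.

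\begin{Theorem}\label{main}
Let $V\subset V'$ be an extension of valuation rings containing $\bf Q$.
\begin{enumerate}
\item If $\Gamma=\Gamma'$, for instance if the extension is immediate, then $V'$ is a filtered union of smooth $V$-subalgebras. In particular, $V\subset V'$ is ind-smooth.
\item If $\dim V=\dim V'=1$ and $V/\mm=V'/\mm'$, then $V\subset V'$ is ind-smooth exactly when $\Gamma=\Gamma'$.
\end{enumerate}
\end{Theorem}

Part (1) is proved at the end of Section \ref{same}, and part (2) follows from (1) and Proposition \ref{converse}.

Theorem \ref{main} contains the main result of \cite{P}, namely \cite[Theorem 2]{P}, which consists of (2) and of the ind-smoothness of immediate extensions. There the immediate case rests on Kaplansky's pseudo-convergent sequences \cite{Kap}, Ostrowski's theorem on the defect, a lemma of N\'eron desingularization type and an induction along the prime ideals of $V$. The proof of (2) uses also Andr\'e--Quillen homology and a tower of ultrapowers. In \cite{P1} Popescu builds on these arguments to obtain ind-smoothness whenever $\Gamma=\Gamma'$, as part of a general criterion. In \cite{P2} he obtains filtered unions for purely transcendental immediate extensions, also in positive characteristic. Another approach to smooth models over a valuation ring is that of Knaf and Kuhlmann \cite{KK} (see also \cite{KN}), which goes through henselizations, ramification theory and Kaplansky's theory. None of these tools is needed below, and neither is Zariski's theorem. We use only Gauss's lemma and the four basic properties of smooth algebras listed in Section \ref{reduction}.

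\begin{Topic}\textbf{The method of proof.}
For (1) we may assume that $K'=K(x)$. Take a finite set $F\subset K[X]$ of polynomials not vanishing at $x$, which contains the derivative of each of its nonconstant members. Choose $c_f\in K$ with $\val(c_f)=\val(f(x))$ and set
\[
B=V[\,f(x)/c_f : f\in F\,]\subset V'.
\]
We show that $B$ is smooth over $V$ at $\mm'\cap B$, provided that, for algebraic $x$, the set $F$ contains the derivative of the minimal polynomial. The point is to check this after the flat base change $V\to V'$. Then $x$ becomes a scalar, so there is no need to approximate it by elements of $K$, and we may expand all polynomials around $x$. Termwise integration shows that adjoining $f$ after $f'$ amounts locally to adjoining a multiple of $X-x$. Among finitely many such multiples one divides all the others, so only one generator is left.

For (2), an equation $xy=a\in V$ which holds in a smooth $V$-algebra exhibits $x$ as a value of an invertible function on a polydisc. Such a function has constant valuation, which can be read off at the origin, where it lies in $\Gamma$.

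Several ingredients have a history. Induction on a family of polynomials closed under differentiation is the idea of Thom's lemma in real algebraic geometry and of Cohen's work \cite{Co} on $p$-adic fields (see also \cite{Fl}). Lemma \ref{key} is a ring-theoretic analogue of Thom's lemma. Generators of the form $f(x)/c_f$, with $f$ a key polynomial, are studied in \cite{NS}. Passing through a tower of field extensions is standard, as in \cite{KK}, \cite{P2}, and the fact about invertible functions is classical in non-archimedean analysis. What we add is the choice of $B$ together with the verification of its smoothness over $V'$, and the direct argument for (2).
\end{Topic}

\section{A reduction to the case of simple field extensions}\label{reduction}

We first state the facts about smooth algebras that will be used.

\begin{enumerate}
\item[(S1)] Let $B$ be a finitely presented $A$-algebra, $A\to A'$ a flat map and $\qq$ a prime of $B\otimes_AA'$ lying over $\pp\subset B$. If $(B\otimes_AA')_\qq$ is $A'$-isomorphic to a localization of a smooth $A'$-algebra, then $B_s$ is smooth over $A$ for some $s\in B\setminus\pp$ (see \cite[17.5.1, 17.7.1]{EGA}, \cite[00TG]{SP}).
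\item[(S2)] A smooth algebra over a filtered direct limit of rings $A_i$ is the base change of a smooth $A_i$-algebra for some $i$ (see \cite[17.7.8]{EGA}).
\item[(S3)] If $S$ is smooth over $A$ and $\pp\subset S$ is a prime, then $S_s$ is \'etale over a polynomial $A$-algebra for some $s\in S\setminus\pp$ (see \cite[054L]{SP}).
\item[(S4)] If $S$ is \'etale over $P$ and $N$ is a nil ideal of a $P$-algebra $R$, then every $P$-morphism $S\to R/N$ lifts uniquely to $R$. (For nilpotent $N$ this is the definition. As $S$ is finitely presented, both existence and uniqueness reduce to finitely generated $N$.)
\end{enumerate}

To apply (S1) we need a result of Nagata \cite{Na}. For completeness we recall its usual proof (compare \cite[053E]{SP}). Over a valuation ring, torsion free modules are flat, and the finitely generated ones are free.

\begin{Lemma}[Nagata]\label{fp}
A torsion free algebra $B=V[b_1,\ldots,b_m]$ over a valuation ring $V$ is finitely presented.
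\end{Lemma}

\begin{proof}
Let $R=V[Y_0,\ldots,Y_m]$ be graded by degree, and let $J_d$ be the kernel of the map $R_d\to B$ given by evaluation at $(1,b_1,\ldots,b_m)$. The image of this map is free, so $J_d$ is a direct summand of $R_d$ and is finitely generated. Thus $J=\bigoplus_d J_d$ is an ideal of $R$ such that $J/\mm J$ is an ideal of the Noetherian ring $R/\mm R$. Choose finitely many homogeneous elements of $J$ generating $J/\mm J$. By Nakayama's lemma, applied in each degree, they generate $J$. Setting $Y_0=1$ we get generators of the kernel of $V[Y_1,\ldots,Y_m]\to B$.
\end{proof}

Since smooth algebras are finitely generated, an $A$-algebra is a filtered union of smooth $A$-subalgebras if and only if each of its finite subsets lies in one. The next lemma allows us to adjoin one element at a time.

\begin{Lemma}\label{tower}
Let $A\subset B\subset C$ be rings. If $B$ is a filtered union of smooth $A$-subalgebras $B_i$ and $C$ is a filtered union of smooth $B$-subalgebras, then $C$ is a filtered union of smooth $A$-subalgebras.
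\end{Lemma}

\begin{proof}
A finite set $E\subset C$ lies in a smooth $B$-subalgebra $S$. By (S2), $S=S_i\otimes_{B_i}B$ for some $i$ and some smooth $B_i$-algebra $S_i$. For $j\geq i$ the algebras $S_i\otimes_{B_i}B_j$ are smooth over $A$, and they embed in $S$ because $S_i$ is flat over $B_i$. Their filtered union is $S$, so one of them contains $E$.
\end{proof}

\section{Ind-smoothness of extensions with the same value group}\label{same}

In this section $V'$ contains $\bf Q$ and $x$ is a fixed element of $K'$. For a $V'$-subalgebra $C\subset K'[X]$ whose elements take values in $V'$ at $x$, set
\[
C_{(x)}=\{\,g/h : g,h\in C,\ h(x)\notin\mm'\,\}\subset K'(X).
\]
This is the localization of $C$ at the prime $\{h\in C: h(x)\in\mm'\}$. An element of $C_{(x)}$ is a unit if and only if its value at $x$ is a unit of $V'$. Hence, for a second such algebra $D$, the inclusion $D\subset C_{(x)}$ implies $D_{(x)}\subset C_{(x)}$.

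Let $T=e(X-x)$ with $e\in K'$. The primitive of $T^i$ which vanishes at $x$ is $(X-x)T^i/(i+1)$, and $i+1$ is a unit of $V'$. Therefore, for $f\in K'[X]$,
\begin{equation}\label{int}
\begin{gathered}
\text{if}\quad f'\in f'(x)\,(1+TV'[T]),\quad\text{then}\\
f=f(x)+f'(x)(X-x)\,u\quad\text{for some } u\in 1+TV'[T].
\end{gathered}
\end{equation}

\begin{Lemma}\label{key}
Let $F\subset K'[X]$ be a finite set of polynomials not vanishing at $x$, such that $f'\in F$ for every nonconstant $f\in F$. Set $C=V'[\,f/f(x):f\in F\,]$. Then there exists $T=e(X-x)$, with $e\in K'$ possibly zero, such that
\[
f/f(x)\in 1+TV'[T]\quad\text{for all } f\in F,\qquad\text{and}\qquad C_{(x)}=V'[T]_{(x)}.
\]
\end{Lemma}

\begin{proof}
Apply induction on the cardinality of $F$. If $F$ has no nonconstant member, take $T=0$. Otherwise choose $f\in F$ of maximal degree. The set $F\setminus\{f\}$ still satisfies the hypothesis, so it has an algebra $C_0$ and an element $T_0$ as in the statement. It contains $f'$, so \eqref{int} gives
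\[
f/f(x)=1+T_1u,\qquad\text{where}\quad T_1=\frac{f'(x)}{f(x)}(X-x),\quad u\in 1+T_0V'[T_0].
\]
As $V'$ is a valuation ring, one of $T_0,T_1$ is a $V'$-multiple of the other. Let $T\in\{T_0,T_1\}$ be such that $T_0,T_1\in V'T$. Then the first assertion holds, and so $C\subset V'[T]$.

Conversely, $C_{(x)}$ contains $(C_0)_{(x)}=V'[T_0]_{(x)}$, hence it contains $T_0$ and $u^{-1}$. It contains also $T_1u=f/f(x)-1$, and therefore $T_1$. Thus $V'[T]\subset C_{(x)}$, which gives the second assertion.
\end{proof}

\begin{Proposition}\label{simple}
Let $V\subset V'$ be an extension of valuation rings containing $\bf Q$ with $\Gamma=\Gamma'$ and $K'=K(x)$. Then $V'$ is a filtered union of smooth $V$-subalgebras.
\end{Proposition}

\begin{proof}
Let $p\in K[X]$ be the minimal polynomial of $x$ if $x$ is algebraic over $K$, and set $p=0$ otherwise. Let $E\subset V'\setminus\{0\}$ be finite. Write each element of $E$ as $g(x)/h(x)$ with nonzero $g,h\in K[X]$ of degree $<[K':K]\leq\infty$. Let $F$ consist of these polynomials, of $p'$ if $p\neq0$, and of all their nonzero successive derivatives. For degree reasons no member of $F$ vanishes at $x$. Since $\Gamma=\Gamma'$, for each $f\in F$ there is $c_f\in K^*$ such that $b_f=f(x)/c_f$ is a unit of $V'$. Set
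\[
B=V[\,b_f:f\in F\,]\subset V',\qquad \pp=\mm'\cap B.
\]
An element $g(x)/h(x)$ of $E$ equals $(c_g/c_h)\,b_g/b_h$, and $c_g/c_h\in V$ because its value is nonnegative. Thus $E\subset B_\pp$. It is enough to find $s\in B\setminus\pp$ with $B_s$ smooth over $V$: after replacing $s$ by $s\prod_f b_f$ we get $E\subset B_s\subset V'$.

The algebra $B$ is finitely presented by Lemma \ref{fp}, so we may use (S1) for the flat map $V\to V'$. We have $B\subset K[x]=K[X]/(p)$, and by flatness we get inclusions
\[
B\otimes_VV'\subset K[x]\otimes_VV'\subset K[x]\otimes_VK'=K'[X]/(p).
\]
Here $b_f\otimes1$ is the class of $f/c_f$, which differs from $f/f(x)$ by a unit of $V'$. So, with $C$ and $T$ as in Lemma \ref{key},
\[
B\otimes_VV'=C/\mathfrak a,\qquad\text{where}\quad \mathfrak a=C\cap pK'[X].
\]
The prime $\{h\in C:h(x)\in\mm'\}$ contains $\mathfrak a$ and induces a prime $\qq$ of $B\otimes_VV'$ lying over $\pp$, with
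\[
(B\otimes_VV')_\qq=C_{(x)}/\mathfrak aC_{(x)}.
\]

If $p=0$, this ring is $V'[T]_{(x)}$, which is either $V'$ or a localization of a polynomial $V'$-algebra in one variable.

If $p\neq0$, we claim that this ring is $V'$, that is, $\mathfrak aC_{(x)}$ is the kernel of the evaluation $C_{(x)}\to V'$ at $x$. Clearly $\mathfrak a$ lies in this kernel. Since $p'\in F$ and $p(x)=0$, \eqref{int} gives $p=p'(x)(X-x)u$ with $u\in1+TV'[T]$. By Lemma \ref{key}, $u$ is a unit of $C_{(x)}$, say $u=u_1/u_2$ with $u_1,u_2\in C$ invertible in $C_{(x)}$. If $h\in C$ vanishes at $x$, then
\[
hu_1=huu_2\in (X-x)\,u\,K'[X]=pK'[X].
\]
So $hu_1\in\mathfrak a$ and $h\in\mathfrak aC_{(x)}$, as claimed.

In both cases (S1) supplies the required $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $x_1,\ldots,x_n\in V'$ and set $V_i=V'\cap K(x_1,\ldots,x_i)$, so that $V_0=V$. Each $V_i$ is a valuation ring with fraction field $K(x_1,\ldots,x_i)$ and value group $\Gamma$, hence Proposition \ref{simple} applies to every extension $V_{i-1}\subset V_i$. By Lemma \ref{tower}, $V_n$ is a filtered union of smooth $V$-subalgebras, and one of them contains $x_1,\ldots,x_n$.
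\end{proof}

\begin{Remark}
The proof never asks whether $x$ is a pseudo-limit, or whether an algebraic extension has defect. The hypothesis ${\bf Q}\subset V$ enters only through \eqref{int} and the fact that nonconstant polynomials have nonzero derivative. The hypothesis $\Gamma=\Gamma'$ enters only through the choice of the constants $c_f$.
\end{Remark}

\section{The value group of an ind-smooth extension in dimension one}

The remaining implication of Theorem \ref{main} (2) holds in any characteristic, and we need not distinguish whether $\Gamma'/\Gamma$ has torsion.

\begin{Proposition}\label{converse}
Let $V\subset V'$ be an ind-smooth extension of valuation rings of dimension one with the same residue field $k$. Then $\Gamma=\Gamma'$.
\end{Proposition}

\begin{proof}
We may assume that $0\neq\Gamma\subset\Gamma'\subset{\bf R}$. Let $0\neq x\in V'$. Then $xy=a$ for some $y\in V'$ and some $0\neq a\in V$. By ind-smoothness there are a smooth $V$-algebra $S$, a $V$-morphism $\varphi\colon S\to V'$ and $\xi,\eta\in S$ with $\varphi(\xi)=x$ and $\xi\eta=a$. By (S3), applied at $\varphi^{-1}(\mm')$, we may assume that $S$ is \'etale over $P=V[T_1,\ldots,T_n]$. As the residue fields agree, after translating the $T_i$ by elements of $V$ we have $t_i=\varphi(T_i)\in\mm'$ for all $i$.

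Choose a real number $\delta>0$ with $\delta\leq\val(t_i)$ for all $i$, and define on $P$
\[
w\Big(\sum_\alpha c_\alpha T^\alpha\Big)=\min_\alpha\big(\val(c_\alpha)+|\alpha|\,\delta\big).
\]
By Gauss's lemma $w$ is a valuation, and clearly
\begin{equation}\label{max}
w(g)\leq\val(g(0)),\qquad w(g)\leq\val(g(t))\qquad\text{for all } g\in P.
\end{equation}
Consider the ideals
\[
I=\{g\in P: w(g)>\val(a)\},\qquad I'=\{z\in V':\val(z)>\val(a)\}.
\]
By \eqref{max}, evaluation at $t$ induces a map $P/I\to V'/I'$. Both rings surject onto $k$, compatibly with this map, and both kernels are nil because $\bf R$ is archimedean. By (S4), the $P$-morphism $S\to V'\to k$ lifts to a $P$-morphism $\sigma\colon S\to P/I$. By the uniqueness in (S4), the composite $S\to P/I\to V'/I'$ is $\varphi$ modulo $I'$.

Let $g,h\in P$ represent $\sigma(\xi),\sigma(\eta)$. Then $w(gh-a)>\val(a)$, so using \eqref{max} for $gh-a$ we see that the three sums
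\[
w(g)+w(h),\qquad \val(g(0))+\val(h(0)),\qquad \val(g(t))+\val(h(t))
\]
are all equal to $\val(a)$. Hence the inequalities \eqref{max} for $g$ and $h$ are equalities, and in particular $\val(g(t))=\val(g(0))\in\Gamma$. Finally, $g(t)\equiv x$ modulo $I'$ and $\val(x)\leq\val(a)$, so $\val(x)=\val(g(t))\in\Gamma$.
\end{proof}

Together with part (1), this completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{Co} P. J. Cohen, \emph{Decision procedures for real and $p$-adic fields}, Comm. Pure Appl. Math. \textbf{22} (1969), 131--151.

\bibitem{Fl} J. Flenner, \emph{Relative decidability and definability in henselian valued fields}, J. Symbolic Logic \textbf{76} (2011), 1240--1260; arXiv:0910.2682.

\bibitem{EGA} A. Grothendieck, J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, Quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem{Kap} I. Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. \textbf{9} (1942), 303--321.

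\bibitem{KK} H. Knaf, F.-V. Kuhlmann, \emph{Every place admits local uniformization in a finite extension of the function field}, Adv. Math. \textbf{221} (2009), 428--453; arXiv:math/0702856.

\bibitem{KN} F.-V. Kuhlmann, J. Novacoski, \emph{Henselian elements}, J. Algebra \textbf{418} (2014), 44--65; arXiv:1311.6155.

\bibitem{Na} M. Nagata, \emph{Finitely generated rings over a valuation ring}, J. Math. Kyoto Univ. \textbf{5} (1966), 163--169.

\bibitem{NS} J. Novacoski, M. Spivakovsky, \emph{Valuation rings in simple algebraic extensions of valued fields}, arXiv:2503.09096.

\bibitem{P} D. Popescu, \emph{N\'eron desingularization of extensions of valuation rings}, with an appendix by K. \v{C}esnavi\v{c}ius, in: Transcendence in Algebra, Combinatorics, Geometry and Number Theory, Springer, 2021; arXiv:1910.09123.

\bibitem{P1} D. Popescu, \emph{Extensions of valuation rings containing $\bf Q$ as limits of smooth algebras}, arXiv:2011.05724.

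\bibitem{P2} D. Popescu, \emph{Pure transcendental, immediate valuation ring extensions as limits of smooth algebras}, arXiv:2206.00472.

\bibitem{SP} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\bibitem{Zar} O. Zariski, \emph{Local uniformization on algebraic varieties}, Ann. of Math. \textbf{41} (1940), 852--896.

\end{thebibliography}

\end{document}
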